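\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ps}{\{\!\{t\}\!\}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\Lin}{Lin}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Example}[Thm]{Example}
\newtheorem{Alg}{Algorithm}

\title{Computing tropical varieties of any dimension\\ from witness sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

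\begin{document}
\maketitle

\begin{abstract}
\noindent Brake, Hauenstein, and Vinzant compute the complex and real tropicalizations of a curve from a witness set. We extend both computations to every dimension. For a variety of degree $D$ in $(\C^*)^n$, the complex algorithm tracks a number of paths that is polynomial in $n$, $D$, and the number of cones in the smallest fan structure on the tropical variety. For rational input, it can be carried out deterministically with polynomially many arithmetic operations. It outputs a canonical covering by convex cones, which exists because a tropical variety contains the convex hull of each connected component of its regular locus. The real algorithm uses one real tropical curve per cone of an explicit fan.
\end{abstract}

\section*{Introduction}

A witness set represents a variety of degree $D$ by equations and $D$ points. It can be small even when a Gr\"obner basis is out of reach, so it is natural to ask whether the tropical variety can be recovered from it at a cost comparable to the size of the answer.

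The standard general method traverses the Gr\"obner cones in the tropical variety \cite{BJSST,HR}, and its cost is dominated by the Gr\"obner walk \cite{GRZ}. Methods based on witness sets are known for hypersurfaces \cite{HS}, for curves \cite{JLY,BHV}, and for testing membership of a single point \cite{Bry}. Brake, Hauenstein, and Vinzant \cite{BHV} also compute real tropical curves, and they leave complex and real surfaces as the next problem. In higher dimensions, real tropical varieties are accessible through quantifier elimination \cite{AGS} and, under additional hypotheses, through the methods of \cite{RT}.

We reduce varieties of every dimension to curves. Let $X\subset(\C^*)^n$ be equidimensional of degree $D$, possibly singular or reducible. Let $N$ be the least number of cones in any fan whose support is $\Trop_\C(X)$. We compute $\Trop_\C(X)$, with multiplicities, from
\[ (nDN)^{O(1)} \]
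homotopies with at most $D$ paths each (Theorem~\ref{thm:complex}). The exponent does not depend on the dimension, and the algorithm is not told $N$ or the fan. For a rational witness set, the homotopies can be replaced by polynomially many exact arithmetic operations and comparisons (Theorem~\ref{thm:exact}). To our knowledge, no such bound was known, even with $N$ replaced by the number of Gr\"obner cones in the tropical variety. We also compute the signed real tropical variety in every dimension. In fixed dimension, and after witness sets for a critical locus have been found, this takes a number of paths polynomial in $n$ and $D$ (Theorem~\ref{thm:real}).

Our bounds count paths or arithmetic operations, not the bit operations needed to carry them out. The complex output is a canonical list of at most $N$ weighted convex cones, which may overlap. The algorithms have not been implemented.

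Section~\ref{sec:background} fixes notation. Section~\ref{sec:tools} proves the convexity theorem behind the output and introduces the homotopies. Section~\ref{sec:algorithms} contains the algorithms, Section~\ref{sec:exact} the exact version, and Section~\ref{sec:lower} a lower bound.

\section{Background on tropical geometry}\label{sec:background}

Write $T=(\C^*)^n$, and let $\trop=-\val$, applied coordinate-wise to Puiseux series. Throughout, $X\subset T$ is a reduced closed subvariety of pure dimension $k$, where $0<k<n$, and $D$ is the degree of its projective closure. Put $Z=\Trop_\C(X)$. We fix a polyhedral fan $\Sigma$ with support $Z$ and with the least possible number $N$ of cones, counting cones of all dimensions. Points of $T$ are given an extra coordinate $x_0=1$, and vectors in $\R^n$ an extra coordinate $w_0=0$.

A {\bf cycle} is a nonnegative integer combination of $k$-dimensional irreducible subvarieties of a torus. Its tropicalization is a balanced rational fan with positive multiplicities. Tropicalization commutes with push-forward along homomorphisms of tori \cite{MS,ST}. We use balancing through the following consequence, obtained by maximizing a generic linear form.
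\begin{itemize}
\item[(B)] A nonempty balanced complex of positive dimension is not contained in a polyhedron without lines. In particular, such a fan is not contained in $\{\lambda>0\}\cup\{0\}$ for a linear form $\lambda$.
\end{itemize}

The Chow form ${\rm Ch}_Y$ of a cycle $Y$ is a polynomial in a $(k+1)\times(n+1)$ matrix $U$. The function
\[ h_Y(w)=-\val {\rm Ch}_Y\bigl(U\cdot{\rm diag}(1,t^{w_1},\dots,t^{w_n})\bigr) \]
is the support function of a lattice polytope $\Pi_Y\subset[-(k+1)\deg Y,\,0]^n$. For a hypersurface, $\Pi_Y$ is the Newton polytope translated by $-\deg Y\cdot(1,\dots,1)$. By \cite{KSZ}, the leading coefficient of the series above is the Chow form of $\lim_{t\to0}t^w\cdot\overline Y$. Let $Y_w$ be the restriction of this limit to the torus. The cycle $Y_w$ is additive in $Y$, has degree at most $\deg Y$, and depends only on the face of $\Pi_Y$ exposed by $w$. Moreover $Y_{w+v}=(Y_w)_v$ for all small $v$, and $\Trop Y_w$ is the star of $\Trop Y$ at $w$ \cite[Chap.~3]{MS}.

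\begin{Lemma}\label{lem:lin}
For a cycle $Y\neq0$ and $v\in\Q^n$, the following are equivalent:
{\rm(a)} $v$ lies in the span of every maximal cone of $\Trop Y$;
{\rm(b)} every component of $Y$ is invariant under the one-parameter subgroup with direction $v$;
{\rm(c)} the set $\Trop Y$ is invariant under translation by $\R v$;
{\rm(d)} $v$ is constant on $\Pi_Y$.
\end{Lemma}
\begin{proof}
Let $v\ne0$. Under (a), the image of each component in the quotient torus has dimension less than $k$, which gives (b). The implications (b)$\Rightarrow$(c)$\Rightarrow$(a) are clear. Finally, a cycle is invariant exactly when its Chow form is invariant up to scaling.
\end{proof}

In case (b) we say that $Y$ is $v$-invariant. We write $\Lin(Y)$ for the real span of these vectors~$v$.

\begin{Def}
The {\bf flat} of $w\in Z$ is $F(w)=\Lin(X_w)$; it contains $w$. The {\bf stratum} of $w$ is the connected component of $\{q\in Z\mid F(q)=F(w)\}$ containing $w$. Points and strata whose flat has dimension $k$ are {\bf regular}. The closed convex hull of a stratum $S$ is denoted $C_S$.
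\end{Def}

Thus a point is regular when $Z$ agrees with a linear space near it. Strata are invariant under positive scaling, but they need not be convex. Below, $\eps$ is always a sufficiently small positive number.

\begin{Lemma}\label{lem:strata}
{\rm(a)} If $q\in Z$ is near $w$, then $F(q)\supseteq F(w)$. Each stratum is open in its flat, and $X_w$ is constant on it. If $w,w'$ lie in one stratum and $g\in\Trop X_w$, then $w+\eps g$ and $w'+\eps g$ lie in one stratum.

{\rm(b)} Each relatively open cone of $\Sigma$ lies in a stratum. There are at most $N$ strata, and $2^{k-\dim F(w)}\le N$ for all $w\in Z$.
\end{Lemma}
\begin{proof}
For small $v$, the cycle $X_{w+v}=(X_w)_v$ is invariant under $F(w)+\R v$ and depends only on $v$ modulo $F(w)$. This proves (a); for the last claim, translate a path from $w$ to $w'$ by $\eps g$. The star of $Z$ is constant on an open cone of $\Sigma$, and hence so is the flat. A maximal cone of $\Sigma$ has its lineality space inside $F(w)$, so it has at least $2^{k-\dim F(w)}$ faces.
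\end{proof}

In particular, $Z$ has a constant multiplicity $m_S$ on each regular stratum $S$.

\section{Convexity and slices}\label{sec:tools}

\subsection{Convex hulls of regular strata}

A tropical variety need not have a coarsest fan structure \cite{ST}. The next theorem provides a canonical description in its place. It is an analogue of the classical logarithmic convexity of domains of convergence, and the proof uses expansions supported in cones, in the spirit of \cite{McD}.

\begin{Thm}\label{thm:convex}
The set $Z$ is the union of the cones $C_S$, where $S$ runs over the regular strata. The multiplicity of $Z$ at a regular point $w$ is $\max\{m_S\mid w\in C_S\}$.
\end{Thm}
\begin{proof}
Fix a regular stratum $S$. It suffices to show that a dense subset of $C_S$ lies in $Z$ and has multiplicity at least $m=m_S$. After a monomial change of coordinates, the flat of $S$ is $\R^k\times0$, which we identify with $\R^k$. Write $(y,z)\in(\C^*)^k\times(\C^*)^{n-k}$ for the coordinates.

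Let $\K=\C(\!(t^\R)\!)$ be the field of Hahn series. Call $w\in\R^k$ {\em irrational} if its coordinates are linearly independent over $\Q$. For such $w$, put
\[ \Phi_w=\{z\mid (t^{-w},z)\in X(\K),\ \val z=0\},\qquad Q_w(\xi)=\prod_{z\in\Phi_w}\Bigl(\xi_0+\sum_i\xi_iz_i\Bigr). \]
If $w\in Z$, then its flat is $\R^k$, because flats are rational. In that case $w\times\R^{n-k}$ meets $Z$ transversely at $w$, with lattice index one. The fiber of $X$ over the generic point $y=t^{-w}$ is reduced. Since transverse tropical intersections lift with their multiplicities \cite{OP}, $|\Phi_w|$ is the multiplicity of $Z$ at $w$.

For a pointed rational cone $\sigma\subset\R^k$ of dimension $k$, let $\sigma^\circ$ be the monoid of $\alpha\in\Z^k$ that are nonpositive on $\sigma$. The ring $\cO_\sigma$ of formal series in $y$ supported in $\sigma^\circ$ is a complete normal local domain. For irrational $w$ in the interior of $\sigma$, the substitution $y=t^{-w}$ embeds $\cO_\sigma$ in the valuation ring of $\K$.

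Suppose that the interior of $\sigma$ lies in $S$, and let $\overline X$ be the closure of $X$ in ${\rm Spec}\,\C[\sigma^\circ]\times(\C^*)^{n-k}$. A point of $\overline X$ above the torus-fixed point is the limit of an arc in $X$ whose tropicalization $q$ lies in $S$. The support of $X_q$ is $(\C^*)^k$ times a finite set independent of $q\in S$. Hence there are only finitely many such points. Let $\mathcal B$ be the product of their completed local rings. It is reduced and finite over $\cO_\sigma$, and it is generated by the $z_i^{\pm1}$ by Nakayama's lemma.

Let $w$ be an irrational interior point of $\sigma$. Since $\K$ is complete, each point of $\Phi_w$ defines an $\cO_\sigma$-algebra map $\mathcal B\to\K$. Conversely, such a map sends each $z_i^{\pm1}$ to an integral element, so it comes from a unique point of $\Phi_w$. Thus $Q_w$ is the image of the norm $Q_\sigma$ of $\xi_0+\sum\xi_iz_i$ from $\mathcal B\otimes{\rm Frac}\,\cO_\sigma$. By normality, $Q_\sigma$ has coefficients in $\cO_\sigma$.

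As $\alpha\mapsto w\cdot\alpha$ is injective, $Q_w$ determines the formal series $Q_\sigma$. Cones whose interiors meet therefore give the same series. Since $S$ is connected, all the $Q_\sigma$ equal one polynomial $Q$. Its coefficients lie in the ring $\cO$ of series whose exponents are nonpositive on all of $S$, and hence on $C_S$.

Let $\mathbb L$ be an algebraic closure of ${\rm Frac}\,\cO[y^{\pm1}]$. Embedding $\mathbb L$ in $\K$ by means of an irrational $w\in S$, we see that $Q$ splits over $\mathbb L$ into $m$ distinct factors $\xi_0+\sum\xi_iz_i$ with $(y,z)\in X(\mathbb L)$. Each $z_i$ is integral over $\cO$. The product of the $m$ values of $z_i$ is a coefficient of $Q$, and its constant term is nonzero because its image in $\K$ has valuation zero.

Now let $w'$ be an irrational point of the open set ${\rm conv}(S)$. The substitution $y=t^{-w'}$ also embeds $\cO$ in the valuation ring of $\K$, and it extends to $\mathbb L$. The $m$ images of $z_i$ have nonnegative valuations with sum zero. We obtain $m$ distinct points of $\Phi_{w'}$, as required.
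\end{proof}

\subsection{Slices}

For $a\in(\Z\cup\{\infty\})^{n+1}$ with at least two finite entries, let $H(a)$ be the tropical hyperplane on which $\max_{0\le i\le n}(w_i-a_i)$ is attained at least twice.

\begin{Def}
A {\bf slice} of a cycle $Y$ is the stable intersection of $\Trop Y$ with $k$ hyperplanes $H(a_1),\dots,H(a_k)$, regarded as a multiset of points.
\end{Def}

By \cite[\S3.6]{MS}, the slice consists of the tropicalizations of the solutions on $Y$ of
\begin{equation}\label{eq:slice}
\sum_{i=0}^n u_{ji}\,t^{a_{ji}}x_i=0\qquad(j=1,\dots,k),
\end{equation}
where the $u_{ji}\in\C$ are generic and $t^\infty=0$. It has at most $\deg Y$ points, with equality when all $a_{ji}$ are finite. For $Y=X$, the system \eqref{eq:slice} is a homotopy that moves the witness set along a curve. The valuations of its paths at $t=0$ are found by the monodromy loops and Cauchy integrals of \cite{BHV}. Slices are the only access to $X$ that the complex algorithm needs. We call a procedure {\bf efficient} if its numbers of slices of $X$ and of other bit operations are polynomial in $n$, $D$, $N$, and the bit size of its arguments.

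Let $\cH$ be the arrangement of all linear hyperplanes with an integer normal vector whose entries have absolute value at most $nD$. For every cycle $Y$ of degree at most $D$, the cycle $Y_w$ is constant on the cells of $\cH$, and $\Lin(Y)$ is an intersection of members of $\cH$. In particular, flats have polynomial bit size. We use two conventions.
\begin{itemize}
\item To compute with $p+\eps a$, we scale $p$ and $a$ to integer vectors and use $Mp+a$ with $M=1+n^2D\|a\|_\infty$. This point lies in the correct cell of $\cH$.
\item We fix $c=(M_0,M_0^2,\dots,M_0^n)$ outside all proper subspaces $F+F'$, where $F$ and $F'$ are intersections of members of $\cH$. By Cramer's rule, an integer $M_0>nD$ of polynomial bit size suffices. Thus, if $F$ meets $\pm c+F'$, it does so transversely.
\end{itemize}

The following lemma extends the Newton polytope oracle of \cite{HS}. The fact that a tropical cycle determines a Chow polytope is known; see \cite{Fink}.

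\begin{Lemma}\label{lem:oracle}
Let $p\in\Q^n$, and let $Y$ be $X_p$ or its push-forward to $k+1$ coordinates. One can efficiently compute slices of $Y$, values of $h_Y$, a vertex of $\Pi_Y$ maximizing a given linear form, and $\Lin(Y)$. In particular, one can efficiently decide whether $p\in Z$ and, if so, find $F(p)$.
\end{Lemma}
\begin{proof}
Each point of a slice of $X_p$ solves a nonsingular linear system made of equations from $\cH$ and equations $w_i-a_{ji}=w_l-a_{jl}$. So it lies in a ball whose radius has polynomial bit size. For a suitable $M$ of polynomial bit size, $Z-Mp$ agrees with $\Trop X_p$ on a larger ball. Stable intersection is local, so we translate the hyperplanes by $Mp$, slice $X$, and keep the points in the translated ball. Slices of a push-forward are projections of slices whose hyperplanes involve only the retained coordinates.

As a function of one row of $U$, the Chow form is a constant times the product of the values of that row at the points of $Y$ where the other rows vanish. Scaling the rows one at a time gives
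\[ h_Y(w)=\sum_{j=0}^k\ \sum_{q\in W_j}\Bigl(\max_{i\ge0}(q_i-w_i)-\max_{i\ge0}q_i\Bigr), \]
where $W_j$ is the slice by $j$ copies of $H(w)$ and $k-j$ copies of $H(0)$. For large $M$, the base-$M_0$ digits of $Mh_Y(w)-h_Y(Mw+c)$ give a vertex maximizing $w$. Repeatedly maximize and minimize a basis of the linear forms that are constant on the vertices found so far. This yields the affine hull of $\Pi_Y$, and hence $\Lin(Y)$ by Lemma~\ref{lem:lin}. Finally, $X_p\ne0$ if and only if its slice by copies of $H(0)$ is nonempty.
\end{proof}

\section{Algorithms}\label{sec:algorithms}

The complex algorithm first finds a point in every stratum and then computes the convex hulls of the strata. The difficulty is to find all of the boundary of a nonconvex stratum without subdividing it into too many convex pieces. We show that it is enough to search polynomially many lines.

\subsection{Searching along a line}

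A $k$-subset $I\subset\{1,\dots,n\}$ is a {\bf basis} of a $k$-dimensional irreducible variety $V$ if $V\to(\C^*)^I$ is dominant. Equivalently, some maximal cone of $\Trop V$ projects injectively to $\R^I$. Hence a basis of a component of $V_w$ is a basis of $V$.

For rational $p\in Z$, we can efficiently find a set $\cI_p$ of at most $D$ subsets that contains a basis of every component of $X_p$. Indeed, slice $X_p$ by $k$ copies of $H(c)$. By the choice of $c$, the fan $\Trop X_p$ agrees with the linear space $F(p+\eps q)$ near each point $q$ of this slice. For each $q$, choose $I$ such that this space projects bijectively to $\R^I$. Every component of $X_p$ contributes a point to the slice, so these subsets suffice.

Let $Y$ be a cycle, $\cI$ a set of $k$-subsets, and $A$ a rational affine line with direction $v$. For $K=I\cup\{i\}$ with $I\in\cI$ and $i\notin I$, let $\pi_K$ be the coordinate projection. The {\bf checkpoints} of $(Y,\cI)$ on $A$ are the breakpoints of the convex piecewise linear functions $h_{\pi_{K*}Y}\circ\pi_K$ restricted to $A$. Projections to hypersurfaces are used for related purposes in \cite{HT,Bry}.

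\begin{Lemma}\label{lem:check}
Let $Y=X_p$. There are at most $2nN|\cI|$ checkpoints on $A$, and they can be computed efficiently. If $r\in A$ and some component of $Y_r$ has a basis in $\cI$ and is not $v$-invariant, then $r$ is a checkpoint.
\end{Lemma}
\begin{proof}
A point $r$ is a breakpoint for $K$ exactly when the star of the hypersurface $\Trop\pi_{K*}Y$ at $\pi_Kr$ is not invariant under $\pi_Kv$. This hypersurface is a union of at most $N$ convex cones, each of which pulls back to an interval of $A$. If $r$ is not an endpoint of one of these intervals, the tangent cones at $\pi_Kr$ are all invariant under $\pi_Kv$. This proves the bound. Lemma~\ref{lem:oracle} provides supporting lines of each convex function. Evaluating it where consecutive supporting lines meet finds all its pieces with linearly many evaluations \cite{ES}.

Let $V$ be a component of $Y_r$ with basis $I\in\cI$. Then $V$ is an irreducible component of $\bigcap_{i\notin I}\pi_K^{-1}(\overline{\pi_KV})$, since this intersection is generically finite over $(\C^*)^I$. If $V$ is not $v$-invariant, then some hypersurface $\overline{\pi_KV}$ is not $\pi_Kv$-invariant. Its tropicalization has a maximal cone whose span does not contain $\pi_Kv$. This cone lies in the star of $\Trop\pi_{K*}Y$ at $\pi_Kr$, so $r$ is a checkpoint.
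\end{proof}

Let $\cF$ be a list of flats. We call rational points $p,q\in Z$ {\bf linked} if $F(p)=F(q)$ and the following points of the segment $[p,q]$ all lie in $Z$ and have this same flat:
\begin{itemize}
\item the checkpoints of $(X,\cI_p\cup\cI_q)$;
\item the intersections with those members of $\cF$ that do not contain the segment.
\end{itemize}
This can be tested efficiently.

\begin{Lemma}\label{lem:link}
Rational points in one relatively open cone of $\Sigma$ are linked. If $p$ and $q$ are linked, then $X_p=X_q$. If moreover $\cF$ contains all flats, then $p$ and $q$ lie in one stratum.
\end{Lemma}
\begin{proof}
The first claim follows from Lemma~\ref{lem:strata}(b). Let $p,q$ be linked and put $v=q-p\in F(p)$. For $r\in[p,q]$, let $X'_r$ be the part of $X_r$ whose components have a basis in $\cI_p\cup\cI_q$. It is $v$-invariant: at a checkpoint because $v\in F(r)$, and elsewhere by Lemma~\ref{lem:check}. The other components acquire no new basis when they degenerate. Hence $X'_{r\pm\eps v}=X'_r$, and $X_p=X'_p=X'_q=X_q$.

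If the segment leaves the stratum of $p$, then the first point $r$ outside the stratum satisfies $v\notin F(r)$. When $F(r)\in\cF$, the test fails at $r$.
\end{proof}

\subsection{Computing complex tropical varieties}

Let $p\in Z$ with $\dim F(p)<k$, and choose $B_0$ such that $F(p)$ projects bijectively to $\R^{B_0}$. The {\bf charts} of $p$ are the at most $2n$ affine spaces
\[ E=\{w\mid w_j=\gamma_j\text{ for }j\in B\},\qquad B=B_0\cup\{i\},\quad i\in\{1,\dots,n\}\setminus B_0,\quad\gamma=\pm c. \]
They are disjoint from $F(p)$. Every vector outside $F(p)$ can be moved into a chart by a positive scaling and a translation in $F(p)$.

For a chart $E$, put $B'=\{0,\dots,n\}\setminus B$ and $\mu(w)=\max_{j\in B'}(w_j-\gamma_j)$. Let $J(w)$ be the set of indices attaining this maximum. For nonempty $J\subset B'$, let $E_J\subset E$ be the affine subspace on which the $w_j-\gamma_j$ with $j\in J$ are equal, and let $\vec E_J$ be its direction space. By the choice of $c$, each $E_J$ is transverse to the cells of $\cH$. The {\bf start points} of $E$ are the points $b\in E\cap\Trop X_p$ for which $|J(b)|$ takes its largest possible value, $k-|B|+1$. They form the slice of $X_p$ by the hyperplanes $w_j=\gamma_j$, for $j\in B$, and $k-|B|$ copies of the corner locus of $\mu$.

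\begin{Alg}[Sampling]\label{alg:sample}
The input is a witness set for $X$ and a list $\cF$ of flats. The output is a finite set $P\subset Z$. Start with $P=\{0\}$. Repeat the following steps, for all $p\in P$ with $\dim F(p)<k$ and all charts $E$ of $p$, until $P$ stops growing.
\begin{enumerate}
\item Compute and record the start points of $E$.
\item For every start point $b$, every nonempty $J\subset J(b)$, and all $p_1,p_2\in P$, form $A=F(p_1)\cap F(p_2)\cap E_J$. If $A$ is a point, record it. If $A$ is a line, record the checkpoints of $(X_p,\cI_{p_1})$ on it.
\item For each recorded point $a$ with $p+\eps a\in Z$, add $p+\eps a$ to $P$ unless it is linked to a point of $P$.
\end{enumerate}
\end{Alg}

\begin{Alg}[Computation of $\Trop_\C$]\label{alg:complex}
The input is a witness set for $X$. The output is the list of pairs $(C_S,m_S)$ for the regular strata $S$, with each cone given by generators.
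\begin{enumerate}
\item Run Algorithm~\ref{alg:sample} with $\cF=\emptyset$. Run it again with $\cF$ the set of flats of the first output.
\item Group the points of the second output into strata and compute the cones $C_S$, using Lemma~\ref{lem:assemble} below.
\item For a point $p$ in each regular stratum $S$, choose $I\in\cI_p$. Let $m_S$ be the size of the slice of $X_p$ by the hyperplanes $w_i=0$, $i\in I$, divided by the index of $\pi_I(F(p)\cap\Z^n)$ in~$\Z^I$.
\end{enumerate}
\end{Alg}

\begin{Example}
Let $X\subset(\C^*)^4$ be the union of the surfaces $\{x_3=x_4=2\}$ and $\{x_3=1+x_1,\ x_4=1+x_2\}$. Then $Z$ is the union of the plane $\R^2\times0$ and a product of two tropical lines. They share the negative quadrant of the plane. The complement of this quadrant in the plane is a nonconvex regular stratum. The output consists of the whole plane with multiplicity one and the nine maximal cones of the product. The shared quadrant has multiplicity two, and the other eight cones have multiplicity one.
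\end{Example}

\begin{Thm}\label{thm:complex}
Algorithm~\ref{alg:complex} computes the pairs $(C_S,m_S)$, and hence $\Trop_\C(X)$ with its multiplicities. It uses $(nDN)^{O(1)}$ slices of $X$, with exponents of polynomial bit size, and $(nDN)^{O(1)}$ further bit operations.
\end{Thm}

The proof needs three preparatory results. The first shows that Step~2 of Algorithm~\ref{alg:sample} considers enough sets $J$.

\begin{Lemma}\label{lem:ties}
For every $w\in E\cap\Trop X_p$ there is a start point $b$ with $J(w)\subset J(b)$.
\end{Lemma}
\begin{proof}
Choose $b\in E\cap\Trop X_p$ with $J=J(b)\supset J(w)$ maximal. If $b$ is not a start point, then $E_J\cap\Trop X_p$ is balanced of positive dimension. By maximality, its closed subset where $J(\cdot)\supset J$ equals its open subset where $J(\cdot)=J$. This subset is therefore balanced. It lies in the polyhedron $\{q\in E_J\mid J(q)\supset J\}$, which contains no line. This contradicts (B).
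\end{proof}

The main step is a sweep by a convex function. It is related to the use of stratified Morse theory on tropical varieties in \cite{AB}. The function appears only in the proof.

\begin{Prop}\label{prop:sample}
Algorithm~\ref{alg:sample} is efficient. Every cycle $X_w$ with $w\in Z$ equals $X_p$ for some $p\in P$. If $\cF$ contains all flats, then $P$ meets every stratum.
\end{Prop}
\begin{proof}
By Lemma~\ref{lem:link}, $P$ has at most one point in each open cone of $\Sigma$, so $|P|\le N$. A chart has at most $D$ start points, and each gives at most $2^{k-\dim F(p)}\le N$ sets $J$. Recorded points solve linear systems built from $\cH$ and $c$, so their bit sizes have a polynomial bound independent of $p$. As $a\notin F(p)$, the flat of $p+\eps a$ strictly contains $F(p)$. Hence every point of $P$ arises from $0$ in at most $k$ steps, each adding polynomially many bits. This proves efficiency.

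We prove the other two claims together. For the first, write $q\equiv q'$ if $X_q=X_{q'}$. For the second, write $q\equiv q'$ if the points lie in one stratum. Call $q$ {\em represented} if $q\equiv p$ for some $p$ in the final set $P$. In both cases, linked points are equivalent, and $q\equiv q'$ implies $q+\eps g\equiv q'+\eps g$ for $g\in\Trop X_q$. We show, by descending induction on $\dim F(p)$, that all points of $Z$ near any $p\in P$ are represented. The case $p=0$ then gives the claims.

If $\dim F(p)=k$, there is nothing to prove. Otherwise put $Y=X_p$, fix a chart $E$, and call $a\in E\cap\Trop Y$ {\em bad} if $p+\eps a$ is not represented. It suffices to show that no chart has a bad point. Recorded points are not bad. The bad points form a closed set, by the induction hypothesis applied to the larger flats that occur on $E$.

{\em The lowest bad point.} Choose positive numbers $\theta_j$, $j\in B'$, that sum to one and are linearly independent over $\Q$. The function
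\[ \psi(w)=\mu(w)-\sum_{j\in B'}\theta_j(w_j-\gamma_j) \]
has compact sublevel sets on $E$. Suppose that bad points exist, and let $a$ be one that minimizes $\psi$. Put $J=J(a)$ and $F=\Lin(Y_a)$. By Lemma~\ref{lem:ties}, the set $J$ is considered in Step~2. We will show that $a$ is recorded, which is a contradiction.

On $E_J$ near $a$, the function $\psi$ is affine. Its linear part $\lambda$ vanishes on no nonzero rational vector of $\vec E_J$. The points of $F\cap E_J$ near $a$ are bad, so $\lambda$ vanishes on the rational space $F\cap\vec E_J$, which is therefore zero. By transversality, $\R^n=F\oplus\vec E_J$. If $\dim F=k$, then $a$ is a start point. Otherwise $\Trop Y_a=F\oplus G$, where $G\subset\vec E_J$ is a balanced fan of positive dimension with no lineality.

By (B), the set $G^-=G\cap\{\lambda<0\}$ is nonempty. For $g\in G^-$, the point $a+\eps g$ has a smaller value of $\psi$ than $a$, so it is not bad. Hence
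\begin{equation}\label{eq:known}
(Y_a)_g=X_{p'}\quad\text{for some }p'\in P.
\end{equation}
Write $F(p')=F\oplus L_g$ with $g\in L_g\subset\vec E_J$. Let $L$ be minimal among the spaces $L_g$. The set $\{g\in G^-\mid L_g=L\}$ is open in the half-space $L\cap\{\lambda<0\}$. By minimality and Lemma~\ref{lem:strata}(a), it is also closed there. So it is the whole half-space.

{\em Case 1: there are two minimal spaces $L\ne L'$.} Their half-spaces are disjoint, so $\lambda$ vanishes on $L\cap L'$, and $L\cap L'=0$. By \eqref{eq:known}, there are $p_1,p_2\in P$ with $F(p_1)\cap F(p_2)=F$. Then $F(p_1)\cap F(p_2)\cap E_J=\{a\}$, and $a$ is recorded.

{\em Case 2: there is only one minimal space $L$.} Then $L$ lies in the span of every maximal cone of $G$ that meets $G^-$. We first show that $\dim L=1$. Subdivide $G$ into pointed rational cones. Those that miss $G^-$ lie in $\{\lambda>0\}\cup\{0\}$, and the same holds for a nearby rational form $\lambda'$. If $\dim L\ge2$, choose a nonzero rational vector $v'\in L\cap\ker\lambda'$. The push-forward of $G$ to $\vec E_J/\R v'$ is supported on the images of the maximal cones whose span does not contain $v'$. So it lies in $\{\lambda'>0\}\cup\{0\}$, and it is zero by (B). Thus $v'$ lies in the span of every maximal cone, which gives $v'\in F$. This is impossible.

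Write $L=\R v$ with $v$ rational and $\lambda(v)<0$. Then $v\in G^-$, so there is $p_1\in P$ with $X_{p_1}=(Y_a)_v$. The line $A=F(p_1)\cap E_J=a+\R v$ is searched in Step~2, with $p_2=p_1$.

Since $v\notin F$, some component $V$ of $Y_a$ is not $v$-invariant. The fan $\Trop V\cap\vec E_J$ is balanced of positive dimension, so it contains a point $g\in G^-$. For every $g'\in G^-\cap\Trop V$, the cycle $V_{g'}$ is $v$-invariant, because $v\in L_{g'}$. Hence $g'+\eps v\in\Trop V$. As $\Trop V$ is a closed cone, it contains the whole ray $g+\R_{\ge0}v$, and so it contains $v$. Thus $V_v$ is a nonzero part of $X_{p_1}$, and $V$ has a basis in $\cI_{p_1}$. By Lemma~\ref{lem:check}, $a$ is a checkpoint on $A$, and it is recorded.
\end{proof}

\begin{Lemma}\label{lem:assemble}
Given a finite set of rational points that meets every stratum, one can efficiently decide which of them lie in the same stratum, and compute generators of each $C_S$.
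\end{Lemma}
\begin{proof}
All flats are known. We proceed by increasing dimension, and at the same time construct a procedure that {\em locates} a rational point, meaning that it names its stratum. Fix a flat $F$ of dimension $e$, and let $\Omega=\{q\in Z\mid F(q)=F\}$. The boundary of $\Omega$ in $F$ lies in strata whose flats are proper subspaces of $F$.

A {\em wall} is an $(e-1)$-dimensional stratum in $F$, together with a side of it on which $\Omega$ lies. Each wall borders one component of $\Omega$. In a plane of $F$ transverse to an $(e-2)$-dimensional stratum, $\Omega$ is locally either a punctured plane or a union of sectors, each bounded by two walls. Declare those two walls equivalent, and take the equivalence relation that this generates. By Lemma~\ref{lem:strata}(a), these local pictures are constant along strata. They can be computed at the given points from the list of flats, Lemma~\ref{lem:oracle}, and location in dimension $e-1$.

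All walls of an equivalence class $\kappa$ border the same stratum. Oriented by their sides, they form a locally finite $(e-1)$-cycle in $F$, because their boundaries cancel sector by sector. Its intersection number $\iota_\kappa(q,q')$ with a generic path from $q\in\Omega$ to $q'\in\Omega$ is therefore independent of the path. If $q$ and $q'$ lie in one stratum, all these numbers vanish. The converse holds because their sum over the classes bordering $S$ is ${\bf 1}_S(q')-{\bf 1}_S(q)$.

To compute these numbers, use two segments through a generic point of $F$, and locate their at most $2N$ crossings with $(e-1)$-dimensional strata. The middle point only has to avoid polynomially many proper subspaces of $F$, so it can be given small integer coordinates in a basis of $F$. This groups the given points, and it determines which stratum each wall borders.

To locate a new point of $\Omega$, follow such a path towards a given point of $\Omega$. Either the path stays in $\Omega$, or its first exit is through a wall, which identifies the stratum. This makes at most one recursive call, on a point with polynomially many additional bits. Hence location is efficient.

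Finally, let $S\subset\Omega$ be a stratum. Let $C\subset C_S$ be the convex cone generated by the hulls of the walls bordering $S$. Outside $C$, the boundary of $S$ has codimension at least two. So each component of $F\setminus C$ is either disjoint from $S$ or contained in its closure, and we decide which by locating a generic point. There are two components if $C$ is a hyperplane, and at most one otherwise. If none meets $S$, then $C_S=C$. If all do, then $C_S=F$. In the remaining case, $C_S$ is a half-space bounded by $C$. Each stratum introduces at most $2n$ new generators, so there are at most $2nN$ in total.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
By Proposition~\ref{prop:sample}, the first run in Step~1 finds all flats, and the second meets all strata. Lemma~\ref{lem:assemble} carries out Step~2. Step~3 is the formula for a transverse stable intersection, since $\Trop X_p$ is $F(p)$ with multiplicity $m_S$. All steps are efficient. By Theorem~\ref{thm:convex}, the output determines $Z$ and its multiplicities.
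\end{proof}

\subsection{Computing real tropical varieties}

Suppose that $X$ is defined over $\R$. For $s\in\{\pm1\}^n$, let $Z_s$ be the closure of the image under $\trop$ of the points of $X$ over $\R\ps$ with sign vector $s$. These sets form the signed real tropical variety. They are polyhedral, but need not be subfans of the Gr\"obner fan \cite{Ale}. We construct a suitable fan by the critical point method \cite{BPR}.

Put $X^{(0)}=X$ and $X^{(j+1)}={\rm Sing}\,X^{(j)}$. For $a\in T$, let
\[ \varphi_a(x)=\sum_{i=1}^n\bigl((x_i/a_i)^2+(a_i/x_i)^2\bigr). \]
Let $\mathcal C\subset X\times T$ consist of the pairs $(x,a)$ such that $x$ is a critical point of $\varphi_a$ on the smooth variety $X^{(j)}\setminus X^{(j+1)}$ containing it. With $y_i=x_i/a_i$, this says that $(y_i^2-y_i^{-2})_i$ is a conormal vector in logarithmic coordinates. The map $y\mapsto y^2-y^{-2}$ from $\C^*$ to $\C$ is finite and flat. Thus each piece of $\mathcal C$ is a finite flat cover of a conormal bundle, and it has pure dimension $n$. In particular, a generic $a$ has finitely many critical points.

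Take the components of these pieces that dominate the second factor, and map them by $(x,a)\mapsto(a,\varphi_a(x))$. Let $R(a,z)$ be the squarefree polynomial without monomial factors that defines the closure of the image in $T\times\C^*$. Let $\Pi\subset\R^n$ be the Newton polytope of $R$ as a polynomial in $a$. Let $\delta$ be the maximum of $1$, $\deg R$, and the generic number of critical points.

Witness sets for $\mathcal C$ and for this image can be computed from one for $X$ by standard methods \cite{SW,HSom}. We treat them, and the critical points for one generic $a$, as part of the input. The polynomial $R$ itself is never expanded.

\begin{Alg}[Computation of $\Trop_\R$]\label{alg:real}
Run Algorithm~\ref{alg:complex}, and choose a generic $u\in\R_{>0}^n$. Do the following for every $k$-dimensional flat $F$.
\begin{enumerate}
\item Using slices of $\{R=0\}$, compute the projection $\Pi_F$ of $\Pi$ to the dual space of $F$. Its normal fan is a complete fan in $F$.
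\item For each cone of this fan, choose a rational point $w$ in its relative interior. The critical points for $a=u\,t^{-w}$ are the branches at $t=0$ of a real curve. Compute the signs and valuations of the real branches with $t>0$ as in \cite[Algorithm~4]{BHV}.
\item Output the cone with sign $s$ whenever one of these branches has sign vector $s$ and tropicalization $w$.
\end{enumerate}
\end{Alg}

\begin{Example}
For the surface $(x_3-1)^2=x_1-x_2$, the quadrant $\{w_1,w_2<0,\ w_3=0\}$ is a single stratum. Its intersection with $Z_{(+,+,+)}$ is given by $w_2\le w_1$. The ray through $(-1,-1,0)$ is invisible to the complex algorithm, and it has to be found in Step~1.
\end{Example}

\begin{Thm}\label{thm:real}
Each $Z_s$ is the support of a subfan of the normal fan of $\Pi$, and Algorithm~\ref{alg:real} computes all the $Z_s$. After Algorithm~\ref{alg:complex}, it uses $N\,n^{O(1)}(2kD\delta)^{O(k)}$ homotopies with at most $\delta$ paths each. For fixed $k$, both $N$ and $\delta$ are bounded by polynomials in $n$ and $D$.
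\end{Thm}
\begin{proof}
Suppose that $Z_s\ne\emptyset$, and let $\rho(w)$ be the $\ell_\infty$-distance from $w$ to $Z_s$. Let $w$ be rational and $a=u\,t^{-w}$. The sublevel sets of $\varphi_a$ in an orthant are closed and bounded. So $\varphi_a$ attains a minimum $z$ on the points of $X$ over $\R\ps$ with sign vector $s$. There is no cancellation in $\varphi_a$ at real points, so
\[ \trop\varphi_a(x)=2\|\trop x-w\|_\infty\quad\text{and}\quad\trop z=2\rho(w). \]
A minimizer is a critical point on the smooth piece containing it. Thus the test in Step~3 succeeds exactly when $w\in Z_s$. Since $u$ is generic, we also have $R(u\,t^{-w},z)=0$.

Let $\tau$ be a relatively open cone of the normal fan of $\Pi$, dual to a face $\Gamma$, and let $w'\in\tau\cap Z_s$. Suppose that a rational $w\in\tau$ close to $w'$ has $\rho(w)>0$. The weight $(w,2\rho(w))$ is close to $(w',0)$, so the corresponding initial form of $R$ involves only terms above $\Gamma$. As $w$ is constant on $\Gamma$, this initial form is a power of $z$ times a nonzero polynomial $g(a)$. Only finitely many $g$ can occur, so $g(u)\ne0$. This contradicts $R(u\,t^{-w},z)=0$. By continuity, $\rho$ vanishes near $w'$ in $\tau$. Thus $\tau\cap Z_s$ is open and closed in $\tau$, which proves the first claim. Correctness follows because the $k$-dimensional flats cover $Z\supset Z_s$.

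For a regular point $w$, the cycle $X_w$ contains a coset of the subtorus defined by $F=F(w)$, and this coset has degree at most $D$. Up to sign, the Pl\"ucker coordinates of $F\cap\Z^n$ are the degrees of its coordinate projections, so they are at most $D$. Hence $F$ has a basis of integer vectors with entries of absolute value at most $D$. In the dual coordinates, $\Pi_F$ is a lattice polytope in $[-D\delta,D\delta]^k$. A lattice triangulation shows that it has at most $2^{k+1}k!\,(2D\delta)^k$ faces. Its lattice points can be listed with the ellipsoid method \cite{GLS}, using the vertex oracle of Lemma~\ref{lem:oracle} for $\{R=0\}$. This gives the stated count.

Now fix $k$. Let $V$ be a component of some $X^{(j)}$, of dimension $m$ and degree $e$. On a dense open subset, its tangent spaces are given by the derivatives of $n-m$ eliminants of degree at most $e$. Clearing denominators gives $m$ critical equations of degree $O(ne)$, and the equation $z=\varphi_a(x)$ has degree $O(n)$. By flatness, every component of $\mathcal C$ over the smooth piece of $V$ meets the preimage of this open set. By B\'ezout's inequality, $V$ contributes at most $e\cdot O(ne)^{m+1}$ to $\delta$. The singular locus of $V$ is cut out on $V$ by polynomials of degree at most $e$, namely the derivatives of the equations of its general hypersurface projections. So if $X^{(j)}$ has total degree $e$, then $X^{(j+1)}$ has total degree at most $e^{k+1}+e^2$. There are at most $k$ such steps, which bounds $\delta$.

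Finally, $Z$ lies in the union of its $k$-dimensional flats. Such a flat $F$, with basis $I$, is determined by a generic point of $Z\cap F$. The tropical roots of the $n-k$ eliminants in $x_I,x_i$ are linear on the chambers of an arrangement of $(nD)^{O(k)}$ hyperplanes in $\R^I$. Subdivide further by the hyperplanes on which two of these linear functions agree. Over each resulting chamber, the at most $D$ sheets of $Z$ that project injectively are continuous and linear in each coordinate, so they lie in at most $D$ flats. Hence the number of $k$-dimensional flats is polynomial. By balancing, the boundary of a regular stratum in $F$ lies in the other $k$-dimensional flats. Choose $n-k$ hyperplanes cutting out each flat. The resulting arrangement has polynomial size, has polynomially many cells in each flat, and induces a fan structure on $Z$. This bounds $N$.
\end{proof}

\section{Implementation in exact arithmetic}\label{sec:exact}

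A {\bf rational witness set} for $X$ consists of:
\begin{enumerate}
\item a rational affine subspace of codimension $k$ that meets $X$ in $D$ distinct points;
\item a rational univariate representation of these points;
\item a straight-line program over $\Q$ for $n-k$ polynomials of degree at most $d$ that vanish on $X$ and have independent differentials at these points.
\end{enumerate}
We use two known results. Jeronimo, Krick, Sabia, and Sombra \cite[Main Lemma, \S2]{JKSS} compute a straight-line program for ${\rm Ch}_X$ from such data. Their algorithm is deterministic and uses a number of arithmetic operations polynomial in $n$, $d$, $D$, and the length of the input program. Next, computing the degree of a multivariate integer polynomial given by a straight-line program reduces in polynomial time to finding signs of integers given by straight-line programs \cite{ABKM}. It therefore takes polynomially many arithmetic operations and comparisons. The degree in one variable is obtained by first replacing that variable with a high power of itself.

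\begin{Thm}\label{thm:exact}
Given a rational witness set of bit size $\ell$, the output of Algorithm~\ref{alg:complex} can be computed deterministically with $(n\,d\,D\,\ell\,N)^{O(1)}$ arithmetic operations and comparisons in $\Q$.
\end{Thm}
\begin{proof}
By Theorem~\ref{thm:complex}, it suffices to compute a slice. We may assume that all $a_{ji}$ are finite. Indeed, as in Lemma~\ref{lem:oracle}, we can replace $\infty$ by a large integer of polynomial bit size and discard the distant points.

Regard the $u_{ji}$ in \eqref{eq:slice} as indeterminates. The system then has $D$ distinct solutions $x^{(1)},\dots,x^{(D)}$ on $X$. Substitute its rows and one more row $(z,u_1,\dots,u_n)$ into ${\rm Ch}_X$, forming powers of $t$ by repeated squaring. Up to a factor independent of the last row, the result is
\[ q=\prod_{\nu=1}^D\Bigl(z+\sum_iu_ix_i^{(\nu)}\Bigr). \]
We find its coefficients in $z$ by interpolation. Modulo $q$, we have $x_i=(\partial q/\partial u_i)/(\partial q/\partial z)$. This gives the $D\times D$ matrices $M_i$ of multiplication by $x_i$, over the field of rational functions in $t$ and the $u$'s.

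The points $w$ of the slice have coordinates in $\frac1{D!}\Z$, bounded in absolute value by a known integer $b$ of polynomial bit size. For $\beta=2bD!+1$, the number $\sum_i\beta^iw_i$ determines $w$. These numbers, with their multiplicities, are the tropicalizations of the eigenvalues of $\prod_iM_i^{\beta^i}$. (Monomial projections are used similarly in \cite{GRZ}.) They are read from the Newton polygon of the characteristic polynomial of this matrix.

By repeated squaring and division-free determinants, each coefficient of that polynomial is a quotient of two integer polynomials in $1/t$ and the $u$'s, both given by straight-line programs of polynomial length. The rational constants cause no difficulty, since they were themselves produced by polynomially many operations. The valuation of a coefficient is a difference of two degrees in $1/t$, and we compute these as recalled above.
\end{proof}

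\section{An example giving a lower bound}\label{sec:lower}

The number $N$ counts cones of all dimensions. For algorithms based on slices, it cannot be replaced by the number of maximal cones.

\begin{Prop}
For each $n\ge3$ there is a hypersurface in $(\C^*)^n$ of degree $D=n^2-1$ whose tropical variety has $2n(n-1)$ maximal cones and which has the following property. Every deterministic algorithm that computes tropical varieties from slices uses at least $(2^n-1)/(2D)$ slices on it.
\end{Prop}
\begin{proof}
Let $f$ be a generic Laurent polynomial with exponents $\pm(n-1)e_i$. Its Newton polytope is a cross-polytope, which has $2n(n-1)$ edges. For $s\in\{\pm1\}^n$ other than $(1,\dots,1)$, let $f_s$ be $f$ plus a generic multiple of $x^s$. All these hypersurfaces have degree $D$. As $s$ lies outside the cross-polytope, $\Trop(f_s)\ne\Trop(f)$. The two agree near $q$ unless $s\cdot q\ge(n-1)\|q\|_\infty$. For $q\ne0$, this inequality forces $s_iq_i\ge0$ for all $i$, with at most one equality. So it holds for at most two vectors $s$.

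As before, it suffices to consider slices with finite exponents, which have exactly $D$ points. If a slice of $\{f=0\}$ avoids the origin, then by locality it equals the same slice of $\{f_s=0\}$ for all but at most $2D$ vectors $s$. The same holds for every slice: move one hyperplane slightly off the origin, and use the continuity of stable intersection along a sequence of perturbations with a fixed exceptional set. The algorithm must exclude all $2^n-1$ vectors $s$.
\end{proof}

\section{Conclusion}

Tropical curve computations suffice to compute complex and real tropical varieties of every dimension. Varieties over $\C(t)$ or $\R(t)$ are covered as well: regard $t$ as a further coordinate, with positive sign in the real case, and intersect the output with $\trop t=-1$. The bounds then refer to the total space.

A real bound in terms of $n$, $D$, and the size of the real output alone should not be expected. The quartic $\sum(x_i^2-1)^2+(\sum a_ix_i)^2$ has a nonempty real tropical variety exactly when the partition problem for $a_1,\dots,a_n$ has a solution. Two questions about the complex case remain open. We do not know whether Theorem~\ref{thm:exact} holds for bit operations, or whether the cones $C_S$ can be converted efficiently into a fan with $(nDN)^{O(1)}$ cones.

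\begin{thebibliography}{99}
\small
\bibitem{AB} K. Adiprasito and A. Bj\"orner. Filtered geometric lattices and Lefschetz section theorems over the tropical semiring. arXiv:1401.7301.
\bibitem{Ale} D. Alessandrini. Logarithmic limit sets of real semi-algebraic sets. {\em Adv. Geom.}, 13:155--190, 2013.
\bibitem{AGS} X. Allamigeon, S. Gaubert, and M. Skomra. Tropical spectrahedra. {\em Discrete Comput. Geom.}, 63:507--548, 2020.
\bibitem{ABKM} E. Allender, P. B\"urgisser, J. Kjeldgaard-Pedersen, and P.B. Miltersen. On the complexity of numerical analysis. {\em SIAM J. Comput.}, 38:1987--2006, 2009.
\bibitem{BPR} S. Basu, R. Pollack, and M.-F. Roy. {\em Algorithms in Real Algebraic Geometry}. Springer, 2006.
\bibitem{BJSST} T. Bogart, A. Jensen, D. Speyer, B. Sturmfels, and R. Thomas. Computing tropical varieties. {\em J. Symbolic Comput.}, 42:54--73, 2007.
\bibitem{BHV} D.A. Brake, J.D. Hauenstein, and C. Vinzant. Computing complex and real tropical curves using monodromy. arXiv:1605.04203.
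\bibitem{Bry} T. Brysiewicz. Numerical software to compute Newton polytopes and tropical membership. arXiv:1811.12279.
\bibitem{ES} M.J. Eisner and D.G. Severance. Mathematical techniques for efficient record segmentation in large shared databases. {\em J. ACM}, 23:619--635, 1976.
\bibitem{Fink} A. Fink. Tropical cycles and Chow polytopes. {\em Beitr. Algebra Geom.}, 54:13--40, 2013.
\bibitem{GRZ} P. G\"orlach, Y. Ren, and L. Zhang. Computing zero-dimensional tropical varieties via projections. arXiv:1908.03486.
\bibitem{GLS} M. Gr\"otschel, L. Lov\'asz, and A. Schrijver. {\em Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.
\bibitem{HSom} J.D. Hauenstein and A.J. Sommese. Witness sets of projections. {\em Appl. Math. Comput.}, 217:3349--3354, 2010.
\bibitem{HS} J.D. Hauenstein and F. Sottile. Newton polytopes and witness sets. {\em Math. Comput. Sci.}, 8:235--251, 2014.
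\bibitem{HT} K. Hept and T. Theobald. Tropical bases by regular projections. {\em Proc. Amer. Math. Soc.}, 137:2233--2241, 2009.
\bibitem{HR} T. Hofmann and Y. Ren. Computing tropical points and tropical links. arXiv:1611.02878.
\bibitem{JLY} A. Jensen, A. Leykin, and J. Yu. Computing tropical curves via homotopy continuation. {\em Exp. Math.}, 25:83--93, 2016.
\bibitem{JKSS} G. Jeronimo, T. Krick, J. Sabia, and M. Sombra. The computational complexity of the Chow form. {\em Found. Comput. Math.}, 4:41--117, 2004.
\bibitem{KSZ} M. Kapranov, B. Sturmfels, and A. Zelevinsky. Chow polytopes and general resultants. {\em Duke Math. J.}, 67:189--218, 1992.
\bibitem{MS} D. Maclagan and B. Sturmfels. {\em Introduction to Tropical Geometry}. American Mathematical Society, 2015.
\bibitem{McD} J. McDonald. Fiber polytopes and fractional power series. {\em J. Pure Appl. Algebra}, 104:213--233, 1995.
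\bibitem{OP} B. Osserman and S. Payne. Lifting tropical intersections. {\em Doc. Math.}, 18:121--175, 2013.
\bibitem{RT} K. Rose and M.L. Telek. Computing positive tropical varieties and lower bounds on the number of positive roots. arXiv:2408.15719.
\bibitem{SW} A.J. Sommese and C.W. Wampler. {\em The Numerical Solution of Systems of Polynomials Arising in Engineering and Science}. World Scientific, 2005.
\bibitem{ST} B. Sturmfels and J. Tevelev. Elimination theory for tropical varieties. {\em Math. Res. Lett.}, 15:543--562, 2008.
\end{thebibliography}
\end{document}
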